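\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\sign}{sign}

\title{A Complete Criterion for Multistability of Reaction Networks\\ with One-Dimensional Stoichiometric Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize multistability for all mass-action networks with one-dimensional stoichiometric subspaces, with any number of species and reactions. Such a network is multistable if and only if it contains a certain alternating triple of arrow diagrams, or an explicit system of three equations and one inequality is solvable. The system has degree at most three in the inverse concentrations, and it expresses that an embedded subnetwork has an attracting triple steady state. Neither alternative can be omitted. We obtain a similar characterization of the networks admitting three nondegenerate positive steady states. We also prove that multistability of these networks is decidable in polynomial time for a fixed number of species, and is NP-hard in general, already for three reactions.
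\end{abstract}

\section{Introduction}

A reaction network is multistable if, for some rate constants, two stable positive steady states lie in one stoichiometric compatibility class. This is the standard model of a biochemical switch, and a central aim of reaction network theory is to recognize it from the reactions alone. The property passes from a network to many larger networks that contain it \cite{JS13,BP}. Much effort has therefore gone into classifying simple families, above all the networks with one-dimensional stoichiometric subspaces.

For these networks, multistationarity is understood. Joshi and Shiu \cite{JS} asked whether it is detected by a pair of arrow diagrams. Lin, Tang and Zhang \cite{LTZ} proved necessity and a partial converse, and Pantea and Voitiuk \cite{PV} completed the classification.

Multistability has been characterized only in special families. These include networks with one species \cite{JS}, certain small networks with two possibly reversible reactions \cite{TX}, and networks with two reactions. The last case is due to Liang, Tang and Zhang \cite{LiTZ}, following the criterion for three steady states in \cite{LTZ}. For arbitrarily many reactions, Tang and Zhang \cite{TZ} related the number of stable steady states to the total number. Lin, Tang and Zhang \cite{LTZ} showed that three ``bi-arrow diagrams'' are necessary for three steady states when the number of steady states is bounded, and that they are not sufficient. To our knowledge, the question that motivates these papers has remained open even for three reactions.

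\begin{question}\label{q}
Which networks with one-dimensional stoichiometric subspaces admit multistability?
\end{question}

We answer Question~\ref{q} in full. Our results are as follows.
\begin{itemize}
\item[(1)] A network admits multistability if and only if it contains an alternating triple of arrow diagrams or has a cusp (Theorem~\ref{thm:main}). Both conditions are written explicitly in the stoichiometric coefficients. We do not assume that the number of steady states is finite.
\item[(2)] The same two conditions, taken with either sign, characterize the networks that admit three nondegenerate positive steady states (Corollary~\ref{cor:three}). This extends the criterion of \cite{LTZ} from two reactions to any number.
\item[(3)] For a fixed number of species, multistability is decidable in polynomial time, even when the coefficients are written in binary (Corollary~\ref{cor:alg}). In general it is NP-hard, already for three reactions (Theorem~\ref{thm:hard}).
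\end{itemize}
The substance of Theorem~\ref{thm:main} is necessity. Two stable steady states can be far apart, and they need not arise from a triple steady state (Example~\ref{ex:a}). The theorem says that in the absence of a cusp, some three reactions produce a switch by a separation of concentration scales. Example~\ref{ex:b} shows that nonlinear conditions on the coefficients really occur, so arrow diagrams alone cannot answer Question~\ref{q}.

We use several known ideas. Our coordinates are a version of Clarke's convex parameters \cite{Cl}. The partial sums of exponents in Section~\ref{sec:lines}, and the sign rule for them, come from the Descartes rule of Bihan, Dickenstein and Forsg{\aa}rd \cite{BDF}; see also \cite{Ka}. One step uses a root bound of Avenda\~no \cite{Av}. The reduction from four reactions to three was suggested by the theory of minimally semipositive matrices \cite{JKS}. Cusp bifurcations of mass-action networks are studied in \cite{BBH,Ba}. Here ``cusp'' refers only to the order and sign of a zero, and no transversality is required.

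Section~\ref{sec:back} fixes the terminology, and Section~\ref{sec:lines} reduces the problem to sign patterns of functions of one variable. Section~\ref{sec:multi} states, illustrates and proves the criterion. Section~\ref{sec:hard} proves NP-hardness. Section~\ref{sec:dis} lists some remaining problems.

\section{Background}\label{sec:back}

\subsection{Chemical reaction networks}
A \emph{network} $G$ on species $X_1,\dots,X_s$ is a list of reactions
\[
\alpha_{1j}X_1+\dots+\alpha_{sj}X_s\longrightarrow\beta_{1j}X_1+\dots+\beta_{sj}X_s,\qquad j=1,\dots,m,
\]
where $\alpha_j=(\alpha_{kj})_k$ and $\beta_j=(\beta_{kj})_k$ are distinct vectors in $\mathbb Z_{\ge0}^s$. Given rate constants $\kappa_j>0$, mass-action kinetics is the system
\begin{equation}\label{eq:ode}
\dot x=\sum_{j=1}^m\kappa_jx^{\alpha_j}(\beta_j-\alpha_j).
\end{equation}
The vectors $\beta_j-\alpha_j$ span the \emph{stoichiometric subspace} $S$. The sets $(x^*+S)\cap\R^s_{\ge0}$ are the \emph{stoichiometric compatibility classes}. A \emph{subnetwork} is obtained by deleting reactions, and an \emph{embedded subnetwork} by deleting reactions and species.

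\subsection{Multistationarity and multistability}
A \emph{positive steady state} is a zero in $\R^s_{>0}$ of the right side of \eqref{eq:ode}. It is \emph{nondegenerate} if the Jacobian restricted to $S$ is invertible, and \emph{stable} if all eigenvalues of this restriction have negative real part. The network \emph{admits} $N$ steady states of a given kind if, for some rate constants, some class contains at least $N$ of them. The suprema of such $N$ for positive and for nondegenerate positive steady states are denoted by $cap_{pos}(G)$ and $cap_{nondeg}(G)$. The network admits \emph{multistability} if it admits two stable positive steady states.

\begin{theorem}[{\cite[Theorem 6.1]{TZ}}]\label{thm:TZ}
If $\dim S=1$ and $cap_{pos}(G)<\infty$, then $cap_{nondeg}(G)=cap_{pos}(G)$.
\end{theorem}

\section{Steady states of networks with one-dimensional stoichiometric subspaces}\label{sec:lines}

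From now on $S$ is spanned by one vector $\gamma$. Write $\beta_j-\alpha_j=\lambda_j\gamma$ and $\varepsilon_j=\sign\lambda_j$. Reaction $j$ is \emph{forward} if $\varepsilon_j=1$ and \emph{backward} otherwise. Put $K_\pm=\{k:\pm\gamma_k>0\}$ and
\[
\U=\{u\in\R^s:\ u_k\ge0\text{ on }K_+,\ \ u_k\le0\text{ on }K_-,\ \ u_k=0\text{ elsewhere}\}.
\]
For $u\in\U$, the \emph{line} of $u$ is the interval $I_u=\{z:1+u_kz>0\text{ for all }k\}$ together with the positive functions
\[
f_j(z)=\prod_k(1+u_kz)^{\alpha_{kj}}.
\]
For a set $J$ of reactions, $\C_J$ denotes the cone of functions
\begin{equation}\label{eq:F}
F=\sum_{j\in J}\varepsilon_jw_jf_j,\qquad w_j\ge0,
\end{equation}
on a given line. The origin of a line can be moved. Indeed, for $z_0\in I_u$, the functions $f_j(z_0+z)/f_j(z_0)$ are those of the vector
\begin{equation}\label{eq:flow}
u(z_0):=\bigl(u_k/(1+u_kz_0)\bigr)_k\in\U.
\end{equation}

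We say that a function \emph{takes} a sequence of signs if it has these strict signs at some points listed in increasing order. A function \emph{switches} if it takes the signs $(+,-,+,-)$. A set $J$ of reactions \emph{switches} if some $F\in\C_J$ switches on some line.

\begin{lemma}\label{lm:red}
$G$ admits multistability if and only if the set of all its reactions switches. It admits three nondegenerate positive steady states if and only if $F$ or $-F$ switches for some $F$ as in \eqref{eq:F}.
\end{lemma}

\begin{proof}
Given $\kappa$ and $x^*\in\R^s_{>0}$, put $u_k=\gamma_k/x_k^*$ and $w_j=|\lambda_j|\kappa_j(x^*)^{\alpha_j}$. The positive points of the class of $x^*$ are $x^*+z\gamma$ with $z\in I_u$, and \eqref{eq:ode} becomes $\dot z=F(z)$. A zero of $F$ is a nondegenerate steady state when $F'\ne0$ there, and a stable one when $F'<0$. This gives both ``only if'' statements.

Conversely, taking a sequence of signs is an open condition on $(u,w)$. So we may assume that $w>0$ and that $u_k\neq0$ for $k\in K_+\cup K_-$. Every such pair comes from some $(\kappa,x^*)$. Write $F=P-Q$, separating forward and backward terms. The rational function $P/Q$ has finitely many critical values. Multiplying $P$ by a suitable number close to $1$ therefore makes all zeros of $F$ simple. Each passage of $F$ from $+$ to $-$ then gives a stable steady state, and each passage from $-$ to $+$ gives a nondegenerate one.
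\end{proof}

We also need a second description of lines.

\begin{definition}\label{def:block}
A \emph{block} is a nonempty subset of $K_+$ or of $K_-$. For a block $A$ put
\[
\sigma_j(A)=\sum_{k\in A}\sign(\gamma_k)\,\alpha_{kj}.
\]
Blocks are partially ordered as follows: $A\preceq B$ if $A\subseteq B\subseteq K_+$, or if $A\subseteq K_+$ and $B\subseteq K_-$, or if $B\subseteq A\subseteq K_-$. A \emph{profile} is a nondecreasing map $v\mapsto A(v)$ from $(0,\infty)$ to the set of blocks.
\end{definition}

A profile determines positive functions $f_j$ on $(0,\infty)$ by $f_j(1)=1$ and
\begin{equation}\label{eq:int}
\frac{f_j'(x)}{f_j(x)}=\int_0^\infty\frac{\sigma_j(A(v))}{(x+v)^2}\,dv.
\end{equation}
Suppose its values are $A_1\prec\dots\prec A_n$, taken on steps with endpoints $0=d_0<d_1<\dots<d_n=\infty$. Reading $x+d_n$ as $1$, we have
\begin{equation}\label{eq:prod}
f_j(x)=\text{const}\cdot\prod_{r=1}^n\Bigl(\frac{x+d_{r-1}}{x+d_r}\Bigr)^{\sigma_j(A_r)}.
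\end{equation}

\begin{lemma}\label{lm:profile}
Up to an increasing M\"obius change of variable and positive constant factors, the systems $(f_1,\dots,f_m)$ given by vectors $u\in\U\setminus\{0\}$ are exactly those given by profiles.
\end{lemma}

\begin{proof}
Given $u$, let $v_0>\dots>v_n$ be the distinct numbers among $0,u_1,\dots,u_s$. Put $A_r=\{k:u_k\ge v_{r-1}\}$ if $v_r\ge0$, and $A_r=\{k:u_k\le v_r\}$ otherwise. Then $A_1\prec\dots\prec A_n$, and telescoping gives
\[
f_j(z)=\prod_{r=1}^n\Bigl(\frac{1+v_{r-1}z}{1+v_rz}\Bigr)^{\sigma_j(A_r)}.
\]
The map $x=(1+v_0z)/(1+v_nz)$ is an increasing bijection from $I_u$ onto $(0,\infty)$. It turns this product into \eqref{eq:prod} with $d_r=(v_0-v_r)/(v_r-v_n)$.

Conversely, take a profile whose first $n'$ values lie in $K_+$ and whose other values lie in $K_-$. Put $v_r=(1+d_r)^{-1}-(1+d_{n'})^{-1}$. Let $u_k=v_{r-1}$ if $k\in K_+$ first appears in $A_r$, let $u_k=v_r$ if $k\in K_-$ last appears in $A_r$, and let $u_k=0$ otherwise. The first construction returns the given profile.
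\end{proof}

We use the word ``line'' for either description. The following rule of signs is classical \cite{Ka}; compare \cite[Section 2]{BDF}.

\begin{lemma}\label{lm:sign}
Let $\sigma$ be a step function on $(0,\infty)$, and let $\mu(x)=\int_0^\infty\sigma(v)(x+v)^{-2}dv$ for $x>0$.
\begin{itemize}
\item[(i)] If $\sigma$ does not take the signs $(+,-)$, then neither does $\mu$.
\item[(ii)] If $\sigma$ does not take the signs $(-,+,-)$, then $W=\{\mu<0\}$ is an interval. If $W\neq\emptyset$, then the zeros of $\mu$ are simple and are the endpoints of $W$ in $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\ge2$, and let $\tau\not\equiv0$ be piecewise polynomial of degree at most $p-2$, with $n$ sign changes. Put $\mu_p(x)=\int_0^\infty\tau(v)(x+v)^{-p}dv$. We claim that $\mu_p$ has at most $n$ zeros counted with multiplicity, and that if it has exactly $n$, then its last sign is the last sign of $\tau$.

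This is clear for $n=0$. Otherwise let $v^*$ be a point where $\tau$ changes sign. Then
\[
\bigl((x+v^*)^p\mu_p\bigr)'=p(x+v^*)^{p-1}\int_0^\infty\frac{\tau(v)(v-v^*)}{(x+v)^{p+1}}\,dv.
\]
The new numerator has $n-1$ sign changes and the same last sign as $\tau$. Induction and Rolle's theorem give the bound. If $\mu_p$ has $n$ zeros, then the derivative has $n-1$ zeros, none beyond the last zero of $\mu_p$. So the two functions have the same last sign, and the claim follows.

In (i) we have $n\le1$, and the last sign is $+$ if $n=1$. In (ii) we have $n\le2$, and the last sign is $+$ if $n=2$. In particular, a double zero in (ii) forces $\mu\ge0$. Both statements follow.
\end{proof}

\section{Multistability}\label{sec:multi}

For $u\in\U$ put $M_{nj}=\sum_k\alpha_{kj}u_k^n$. The derivatives $D_n=F^{(n)}(0)$ of \eqref{eq:F} are
\begin{align*}
D_0&=\sum_j\varepsilon_jw_j, & D_2&=\sum_j\varepsilon_jw_j\,(M_{1j}^2-M_{2j}),\\
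D_1&=\sum_j\varepsilon_jw_j\,M_{1j}, & D_3&=\sum_j\varepsilon_jw_j\,(M_{1j}^3-3M_{1j}M_{2j}+2M_{3j}).
\end{align*}

\begin{theorem}\label{thm:main}
A network $G$ with a one-dimensional stoichiometric subspace admits multistability if and only if at least one of the following conditions holds.
\begin{itemize}
\item[(a)] There are reactions $j_1,j_2,j_3,j_4$ and blocks $A_1\preceq A_2\preceq A_3$ such that
\[
(\varepsilon_{j_1},\varepsilon_{j_2},\varepsilon_{j_3},\varepsilon_{j_4})=(+,-,+,-),\qquad j_1=j_3\ \text{ or }\ j_2=j_4,
\]
and
\[
\sigma_{j_r}(A_r)<\sigma_{j_{r+1}}(A_r)\qquad\text{for } r=1,2,3.
\]
\item[(b)] There are $u\in\U$ and $w\in\R^m_{\ge0}$ such that $D_0=D_1=D_2=0$ and $D_3<0$.
\end{itemize}
In (b), one may require that $w$ has at most four nonzero entries.
\end{theorem}

To read (a), merge the species of $A_r$ into one species and delete all others. The $r$-th inequality then says that reactions $j_r$ and $j_{r+1}$ have the arrow diagram $(\rightarrow,\leftarrow)$, $(\leftarrow,\rightarrow)$, $(\rightarrow,\leftarrow)$ for $r=1,2,3$ respectively, in the sense of \cite{JS}. In (b), zero entries of $w$ and $u$ correspond to deleted reactions and species. So (b) says that an embedded subnetwork has an attracting triple steady state.

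\begin{corollary}\label{cor:three}
$G$ admits three nondegenerate positive steady states if and only if (a) holds with one of the sign sequences $(+,-,+,-)$ and $(-,+,-,+)$, or (b) holds with $D_3\neq0$ in place of $D_3<0$. If $cap_{pos}(G)<\infty$, this is also equivalent to $cap_{pos}(G)\ge3$.
\end{corollary}

\begin{corollary}\label{cor:alg}
For each fixed number of species, multistability of networks with one-dimensional stoichiometric subspaces is decidable in time polynomial in the binary length of the network.
\end{corollary}

\begin{example}\label{ex:a}
Condition (a) cannot be omitted. Consider
\[
X_2\to X_1,\qquad X_1+2X_2\to3X_2,\qquad 2X_1+3X_2\to3X_1+2X_2,
\]
with $\gamma=(1,-1)$. Condition (a) holds with $(j_1,j_2,j_3,j_4)=(1,2,3,2)$, $A_1=A_2=\{1\}$ and $A_3=\{2\}$. On every line, $F$ is a positive function times a quadratic polynomial in $(1+u_1z)(1+u_2z)$. The order of a zero of $F\not\equiv0$ is therefore $1$, $2$ or $4$, and (b) fails.
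\end{example}

\begin{example}\label{ex:b}
Condition (b) cannot be omitted. For integers $p>q\ge1$, consider
\begin{gather*}
(p+1)X_1+qX_2\to(p+2)X_1+(q-1)X_2,\\
(q+1)X_1+pX_2\to(q+2)X_1+(p-1)X_2,\qquad X_1\to X_2.
\end{gather*}
All these networks have the same arrow diagrams. Condition (a) fails, since it would force $A_1=\{2\}$ and $A_2=\{1\}$. For $u=(a,-b)\ne0$, eliminating $w$ from $D_0=D_1=D_2=0$ leaves
\[
pq(a^2+b^2)=(p^2+q^2-p-q)\,ab.
\]
The two simple positive roots $a/b$, when they exist, give positive $w$ and opposite signs of $D_3$. A double root gives $D_3=0$. Hence the network is multistable if and only if
\[
(p-q)^2>p+q.
\]
For $(p,q)=(4,1)$ and $\kappa=(1,1,2/25)$, the class $x_1+x_2=1$ has four positive steady states, given by $x_1x_2\in\{2/15,1/5\}$. Two of them are stable.
\end{example}

\begin{example}
Four reactions may be needed in (b). The network $0\to X_1$, $X_1\to0$, $2X_1\to3X_1$, $3X_1\to2X_1$ satisfies (b) with $u=1$ and $w=(1,3,3,1)$. By Descartes' rule, no proper subnetwork is multistable.
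\end{example}

We use one symmetry in the proof. Replacing $\gamma$ by $-\gamma$ exchanges forward and backward reactions, replaces $\sigma_j$ by $-\sigma_j$, and reverses $\preceq$. It replaces $F(z)$ by $-F(-z)$. So it preserves switching and (b). It also preserves (a), with both sequences read backwards, and exchanges the cases $j_1=j_3$ and $j_2=j_4$.

Call a zero of a function a \emph{flat sink} if it has order at least three and the function passes from $+$ to $-$ there. A \emph{cusp} is a flat sink of order exactly three. By \eqref{eq:flow} and Lemma~\ref{lm:profile}, (b) holds exactly when some function \eqref{eq:F} has a cusp on some line.

\subsection{Proof of Theorem \ref{thm:main}: sufficiency}

\begin{lemma}\label{lm:a}
If (a) holds, then $\{j_1,j_2,j_3,j_4\}$ switches.
\end{lemma}

\begin{proof}
By symmetry assume $j_2=j_4=j$, and put $f=f_{j_1}/f_j$ and $g=f_{j_3}/f_j$. For large $T$, use the profile with values $A_1,A_2,A_3$ on $(0,1)$, $(1,e^T)$, $(e^T,\infty)$. Since $\log(e^t+e^\tau)=\max(t,\tau)+O(1)$, formula \eqref{eq:prod} gives
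\[
\log f_i(e^t)=\int_0^t\sigma_i(A(e^\tau))\,d\tau+O(1)
\]
for every reaction $i$, uniformly in $t$ and $T$. Let $(y_1,y_2,y_3,y_4)=(e^{-T^2},1,e^T,e^{2T})$. By the first inequality in (a), $f(y_2)/f(y_1)$ and $f(y_4)/f(y_1)$ tend to $0$ as $T\to\infty$. By the other two, so do $g(y_2)/g(y_3)$ and $g(y_4)/g(y_3)$. Hence $2f/f(y_1)+2g/g(y_3)-1$ switches for large $T$, and so does its product with $f_j$.
\end{proof}

\begin{lemma}\label{lm:unfold}
If some $F\in\C_J$ has a flat sink on some line, then $J$ switches.
\end{lemma}

\begin{proof}
Move the origin to the sink, and delete the reactions with $w_j=0$ and the species with $u_k=0$. For small $\delta>0$ we have $F(-\delta)>0>F(\delta)$, and this survives small changes of $(u,w)$. So it suffices to find an arbitrarily small change after which $D_0=0<D_1$.

Put $e=\sum_j\varepsilon_jw_j\alpha_j$, so that $D_1=e\cdot u$. If $e\ne0$, change $u$. If $e=0$, every change of $u$ preserves $D_0=D_1=0$. The vectors $\alpha_j$ are not all equal, because $F\not\equiv0$. So we can first arrange that the numbers $\alpha_j\cdot u$ are not all equal. Then $D_0$ and $D_1$ are independent linear forms in $w$, and we change $w$.
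\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: three reactions}

In this subsection $i,i'$ are forward reactions, possibly equal, and $j$ is a backward reaction. Put
\[
f=f_i/f_j,\qquad g=f_{i'}/f_j,\qquad \sigma_f=\sigma_i-\sigma_j,\qquad\sigma_g=\sigma_{i'}-\sigma_j.
\]
A \emph{peak} is a point of a line where $f'<0<g'$ and $g'/|f'|$ has a strict local maximum, or a point with the same property after exchanging $f$ and $g$.

\begin{lemma}\label{lm:peak}
If some line has a peak, then (b) holds.
\end{lemma}

\begin{proof}
Move the origin to the peak, say with $f'(0)<0<g'(0)$, and delete the species with $u_k=0$. Let $N$ be the number of remaining species. Put $a=\alpha_i-\alpha_j$ and $b=\alpha_{i'}-\alpha_j$. Consider the linear forms $\xi=a\cdot u$ and $\eta=b\cdot u$, and the cubic form
\[
\Theta=\eta\Bigl(\xi^2-\sum_ka_ku_k^2\Bigr)-\xi\Bigl(\eta^2-\sum_kb_ku_k^2\Bigr).
\]
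By \eqref{eq:flow}, we have $g'f''-f'g''=fg\,\Theta(u(z))$. The left side is $(f')^2$ times the derivative of $g'/|f'|$. Hence $\Theta(u(z))$ passes from $+$ to $-$ at $z=0$.

On the line of any $u$ at which $\xi$ and $\eta$ have values $\xi_0<0<\eta_0$, put $H=\eta_0(f-1)-\xi_0(g-1)$. Then $f_jH$ has the form \eqref{eq:F}, and
\begin{equation}\label{eq:H}
H(0)=H'(0)=0,\qquad (H'/g')'=\eta_0\,fg\,\Theta(u(z))/(g')^2.
\end{equation}
So it suffices to find such a $u$ for which $\Theta(u(z))$ has a simple zero at $z=0$ and passes from $+$ to $-$ there.

Suppose first that $\Theta$ is not the cube of a linear form. Then it is squarefree, or it equals $\ell_1\ell_2^2$ with independent linear forms $\ell_1,\ell_2$. In both cases, the points near which $\Theta$ takes both signs and at which $\nabla\Theta=0$ lie in an algebraic set of dimension at most $N-2$. The map $(\tilde u,z)\mapsto\tilde u(z)$ is a submersion near $(u,0)$. So for almost every $\tilde u$ near $u$, the curve $z\mapsto\tilde u(z)$ avoids that set for small $z$. By Sard's theorem, for almost every $\tilde u$ it also meets the regular part of $\{\Theta=0\}$ transversally. The passage from $+$ to $-$ persists on such a curve, at some $z_0$ near $0$, and it is then a simple zero. The vector $\tilde u(z_0)$ is as required.

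It remains to exclude the case $\Theta=\ell^3$. Since $\Theta$ vanishes where $\xi=\eta=0$, the form $\ell$ is a linear combination of $\xi$ and $\eta$. Since $\ell(u)=0$, it is a nonzero multiple of $\eta_0\xi-\xi_0\eta$. By Carath\'eodory's theorem in the plane, some $\tilde u\in\U$ with at most two nonzero entries gives the same values $\xi_0,\eta_0$. We work on its line. By \eqref{eq:H}, $H$ vanishes to order at least five at $0$.

If $H\equiv0$, then $\ell(\tilde u(z))\equiv0$, so $f=g^{\xi_0/\eta_0}$. This is a negative power of the nonconstant function $g$, so $1,f,g$ are linearly independent, a contradiction. Thus $H\not\equiv0$.

The profile of $\tilde u$ has at most two steps. So, up to a positive factor, $H$ is a sum of three terms $c\,x^n(x+d)^{n'}$, with $d>0$ fixed and $n,n'\in\mathbb Z_{\ge0}$. Such a sum has at most four positive zeros counted with multiplicity \cite{Av}. Indeed, expand it by Horner's scheme in $x+d$. Multiplication by $x+d$ does not increase the number of sign changes of the coefficients, and each of the two added monomials increases it by at most two. Descartes' rule now contradicts the zero of order five.
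\end{proof}

\begin{proposition}\label{prop:three}
If a set of at most three reactions switches, then (a) or (b) holds.
\end{proposition}

\begin{proof}
By symmetry we may assume that the set is $\{i,i',j\}$ as above. Suppose that (a) and (b) both fail. By Lemma~\ref{lm:peak}, no line has a peak. Since (a) fails, neither $\sigma_f$ nor $\sigma_g$ takes the signs $(-,+,-)$ along any profile. Put
\[
\mu_f=f'/f,\qquad\mu_g=g'/g,\qquad W_f=\{f'<0\},\qquad W_g=\{g'<0\}.
\]
By \eqref{eq:int}, Lemma~\ref{lm:sign}(ii) applies to $\mu_f$ and $\mu_g$ on every profile. In particular $W_f$ and $W_g$ are intervals.

\medskip\noindent\emph{Step 1: the intervals are disjoint.}
On some profile, a function $h=f+cg$ with $c\ge0$, minus a constant, switches (after exchanging $f$ and $g$ if necessary). Perturbing, we may assume that $c>0$ and that there are points $p<y<y'$ with
\[
h(p)=h(y)=h(y'),\qquad h'(p)<0<h'(y),\qquad h'(y')<0.
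\]
Let $Z=\{h'<0\}$, so that $Z\subseteq W_f\cup W_g$. On $W_f$, the inequality $h'<0$ means $g'/|f'|<1/c$. If $Z\cap W_f$ were not an interval, the analytic function $g'/|f'|$ would have a positive strict local maximum, which is a peak. So $Z\cap W_f$ is an interval, and likewise $Z\cap W_g$ is an interval. Both contain $W_f\cap W_g$, and their union $Z$ is not an interval. Hence $W_f\cap W_g=\emptyset$, and we may assume that $p\in W_f$ and $y'\in W_g$.

\medskip\noindent\emph{Step 2: an inequality between two points.}
Put $\rho=-f'/g'$. By Lemma~\ref{lm:sign}(ii), $g'>0$ on $W_f$ and $f'>0$ on $W_g$. Therefore $\rho(p)>c>\rho(y')>0$. We claim that some $q\in W_g$ satisfies one of
\begin{align}
&g(q)<g(p)\quad\text{and}\quad f(q)-f(p)+\rho(p)\bigl(g(q)-g(p)\bigr)<0,\label{eq:I}\\
&f(q)<f(p)\quad\text{and}\quad g(q)-g(p)+\bigl(f(q)-f(p)\bigr)/\rho(q)<0.\label{eq:II}
\end{align}
If $g(y')\le g(p)$, take $q$ slightly larger than $y'$. Then $g(q)<g(p)$ and $h(q)<h(p)$, so $\rho(p)>c$ gives \eqref{eq:I}. If $g(y')>g(p)$, take $q=y'$. Then $h(q)=h(p)$ and $\rho(q)<c$ give \eqref{eq:II}.

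Put $\Phi=f(q)/f(p)$ and $\Gamma=g(q)/g(p)$. The two conditions can be rewritten as
\begin{align*}
&\Gamma<1\quad\text{and}\quad(\Phi-1)\,\mu_g(p)<(1-\Gamma)\,|\mu_f(p)|,\\
&\Phi<1\quad\text{and}\quad(1-\Gamma^{-1})\,\mu_f(q)<(\Phi^{-1}-1)\,|\mu_g(q)|.
\end{align*}
We have $\Phi=\exp\int_p^q\mu_f$ and $\Gamma=\exp\int_p^q\mu_g$. So each condition is preserved when $\mu_f$ and $\mu_g$ are decreased pointwise, as long as $\mu_g(p)$ and $\mu_f(q)$ stay positive.

\medskip\noindent\emph{Step 3: deforming the line until the intervals touch.}
Both $\sigma_f$ and $\sigma_g$ are negative somewhere on the profile. Let $A^*$ be the first value of the profile at which one of them is negative, and let $v^*$ be the left endpoint of its step. On $(v^*,\infty)$, neither function takes the signs $(+,-)$, since otherwise (a) would hold with $A_1=A^*$. Consequently $\sigma_f(A^*)\le0$ and $\sigma_g(A^*)\le0$, while both functions are nonnegative on $(0,v^*)$.

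For $0\le\tau\le v^*$, define a new profile by using the value $A^*$ on $(\tau,v^*]$ and the old values elsewhere. By \eqref{eq:int}, $\mu_f$ and $\mu_g$ depend continuously on $\tau$ and do not increase as $\tau$ decreases. Thus $W_f\ni p$ and $W_g\ni q$ grow as $\tau$ decreases. They are disjoint for $\tau=v^*$. For $\tau=0$, the function $\sigma_g$ does not take the signs $(+,-)$, so Lemma~\ref{lm:sign} and $q\in W_g$ give $p\in W_g$. Hence the set of $\tau$ for which the intervals meet has the form $[0,\tau^*)$, with $0<\tau^*\le v^*$. For each $\tau<\tau^*$ choose a common point $x_\tau\in[p,q]$ of the two intervals.

From now on, functions refer to $\tau=\tau^*$ unless stated otherwise. The intervals are disjoint, so $\mu_g(p)>0$ and $\mu_f(q)>0$. By Step 2, \eqref{eq:I} or \eqref{eq:II} still holds. At a limit point $x_0$ of the $x_\tau$ as $\tau\uparrow\tau^*$, we have $f'\le0$ and $g'\le0$. By Lemma~\ref{lm:sign}(ii), $x_0$ is the right endpoint of $W_f$ and the left endpoint of $W_g$. In particular $x_\tau\to x_0$. Moreover,
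\begin{equation}\label{eq:touch}
f'<0<g'\ \text{ on }[p,x_0),\qquad g'<0<f'\ \text{ on }(x_0,q],
\end{equation}
and both zeros at $x_0$ are simple. So $\rho$ extends to a positive analytic function on $[p,q]$.

We claim that $\rho$ is nondecreasing on $[p,q]$. Suppose that $p\le x_1<x_2<x_0$ and $\rho(x_1)>\rho(x_2)$. For $\tau$ slightly less than $\tau^*$, the function $g'/|f'|$ is then analytic on $[x_1,x_\tau]$. It is positive at $x_1$, larger at $x_2$, and negative at $x_\tau>x_2$. This gives a peak. Suppose instead that $x_0<x_1<x_2\le q$ and $\rho(x_1)>\rho(x_2)$. For such $\tau$, the function $f'/|g'|$ is negative at $x_\tau<x_1$, positive at $x_1$, and smaller at $x_2$. This also gives a peak. The claim follows.

\medskip\noindent\emph{Step 4: the contradiction.}
If $g(q)<g(p)$, then \eqref{eq:touch} gives $g\ge g(q)$ on $[p,q]$. Using $f'=-\rho g'$ and integrating by parts, we get
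\[
f(q)-f(p)+\rho(p)\bigl(g(q)-g(p)\bigr)=\int_p^q\bigl(\rho(p)-\rho\bigr)g'\,dx=\int_p^q\bigl(g-g(q)\bigr)\rho'\,dx\ge0.
\]
So \eqref{eq:I} fails. If $f(q)<f(p)$, then $f\le f(p)$ on $[p,q]$, and
\[
g(q)-g(p)+\frac{f(q)-f(p)}{\rho(q)}=\int_p^q\Bigl(\frac1{\rho(q)}-\frac1\rho\Bigr)f'\,dx=\int_p^q\bigl(f(p)-f\bigr)\frac{\rho'}{\rho^2}\,dx\ge0.
\]
So \eqref{eq:II} fails too, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: four reactions}

Let $V$ be an $n$-dimensional space of real analytic functions on an open interval, with $n\ge2$. A nonzero element of $V$ is \emph{osculating} at $z$ if it has the highest possible order of vanishing at $z$. This order is at least $n-1$, and the element is unique up to a scalar.

\begin{lemma}\label{lm:osc}
Osculating elements can be chosen to depend continuously on $z$. For every $z^*$ there is $\delta>0$ such that a nonzero element of $V$ has at most $n-1$ zeros, counted with multiplicity, in each of $[z^*-\delta,z^*)$ and $(z^*,z^*+\delta]$.
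\end{lemma}

\begin{proof}
Choose a basis $h_1,\dots,h_n$ with strictly increasing orders of vanishing at $z^*$. The Wronskian of $r$ functions with distinct orders $m_1,\dots,m_r$ has order exactly $\sum m_i-\binom r2$. In particular the Wronskians of $h_1,\dots,h_r$, for $r\le n$, have no zeros in a punctured neighborhood of $z^*$. This gives the bound on zeros, by the usual repeated application of Rolle's theorem \cite{Ka}.

For $z\neq z^*$ close to $z^*$, an osculating element at $z$ is $\sum_r(-1)^{n-r}W_r(z)h_r$, where $W_r$ is the Wronskian of the basis with $h_r$ omitted. Since $W_n$ has strictly the smallest order at $z^*$, the span of this element tends to the span of $h_n$. So the span depends continuously on $z$, and on an interval we can choose a continuous generator.
\end{proof}

\begin{proposition}\label{prop:four}
Suppose that some set of reactions switches, but no set of at most three reactions does. Then (b) holds.
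\end{proposition}

\begin{proof}
Fix a line and a function \eqref{eq:F} with signs $(+,-,+,-)$ at points $t_1<t_2<t_3<t$. Apply Carath\'eodory's theorem to the vectors of values at these four points. We may then assume that $F\in\C:=\C_J$, where $|J|=4$ and the functions $f_j$, $j\in J$, are linearly independent. Let $V$ be their span. The cone $\C\subset V$ is closed and contains no affine line. Its boundary consists of functions that use at most three reactions. By the hypothesis and Lemma~\ref{lm:unfold},
\begin{equation}\label{eq:bd}
\text{no function in }\partial\C\text{ switches or has a flat sink.}
\end{equation}
Moving $t$ slightly, we may assume that the Wronskian of $V$ is nonzero at $t$. Put $V_t=\{H\in V:H(t)=0\}$, a space of dimension three. We say that $H$ \emph{touches} at $z$ if $H(z)=0$ and $H>0$ on a punctured neighborhood of $z$.

\medskip\noindent\emph{Step 1: a continuation principle.}
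For $x<x'<t$, put
\[
\mathcal Q(x,x')=\Bigl\{H\in V:\ H(x)>0,\ H(x')>0,\ \min_{[x,x']}H\le0,\ H(t)\le0\Bigr\}.
\]
We claim that a connected subset of $\mathcal Q(x,x')$ that meets $\C$ is contained in $\C$. Since $\C$ is closed, it suffices to show that $\C\cap\mathcal Q(x,x')$ is open in $\mathcal Q(x,x')$.

Let $H$ lie in this intersection and let $j\in J$ be backward. Choose $\epsilon>0$ with $H-\epsilon f_j>0$ at $x$ and $x'$. The function $H-\epsilon f_j$ lies in $\C$ and switches, so it is interior to $\C$ by \eqref{eq:bd}. Now let $\tilde H\in\mathcal Q(x,x')$ be close to $H$. Then $\tilde H-\epsilon f_j\in\C$, and $\tilde H-\epsilon'f_j$ switches for all $0<\epsilon'\le\epsilon$. By \eqref{eq:bd} this segment does not meet $\partial\C$. Hence $\tilde H\in\C$.

\medskip\noindent\emph{Step 2: an osculating element of $V_t$ that touches.}
Choose $0\ne E\in V$ vanishing at $t_1,t_2,t_3$. If $E(t)=0$, Step 1 would put the line $F+\R E$ in $\C$. So $E(t)\neq0$, and Step 1 gives
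\[
F_1:=F-\frac{F(t)}{E(t)}E\in\C\cap V_t.
\]
Next choose $0\ne E_1\in V_t$ vanishing at $t_1$ and $t_3$. The minimum of $F_1+cE_1$ on $[t_1,t_3]$ is negative for $c=0$. It cannot be negative for all $c\in\R$, again by Step 1. Take $c$ of least absolute value for which it is zero. Then $H=F_1+cE_1$ lies in $\C\cap V_t$ and touches at some $z_0\in(t_1,t_3)$.

This $H$ is osculating in $V_t$ at $z_0$. Otherwise, let $O\in V_t$ have higher order at $z_0$. Every function $H+cO$ touches at $z_0$, and for $c$ in a bounded interval these functions lie in a common set $\mathcal Q(z_0-\delta,z_0+\delta)$. Step 1 would again put a line in $\C$.

\medskip\noindent\emph{Step 3: moving the point of contact.}
By Lemma~\ref{lm:osc}, choose osculating elements $O_z$ of $V_t$ continuously for $z\in[z_0,t]$, with $O_{z_0}=H$. Call $z$ \emph{good} if $z<t$, $O_z\in\C$, and $O_z$ touches at $z$. Then $z_0$ is good.

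If $z$ is good, so is every $z'$ slightly larger than $z$. To see this, take $\delta$ as in Lemma~\ref{lm:osc}, so small that $z+\delta<t$ and $O_z(z\pm\delta)>0$. For $z'$ close to $z$, we have $O_{z'}\in\mathcal Q(z-\delta,z+\delta)$, so $O_{z'}\in\C$ by Step 1. Its zero at $z'$ is exactly double and is its only zero in $(z,z+\delta]$. Since $O_{z'}(z+\delta)>0$, it touches at $z'$.

So there is a first point $z^*\in(z_0,t]$ that is not good. Put $H^*=O_{z^*}$, which lies in $\C$ by continuity. Take $\delta$ from Lemma~\ref{lm:osc} for $z^*$. For $z$ slightly less than $z^*$, the function $O_z$ touches at $z$ and has no other zero in $[z^*-\delta,z^*)$. Hence $H^*\ge0$ on this interval, and $H^*>0$ just to the left of $z^*$.

If $z^*<t$, then $H^*$ has order at least two at $z^*$ and does not touch there. If $z^*=t$, then $H^*$ has order exactly three there, by the choice of $t$. In both cases $H^*$ has a flat sink at $z^*$.

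\medskip\noindent\emph{Step 4: from a flat sink to a cusp.}
By \eqref{eq:bd}, $H^*$ is interior to $\C$. It is also osculating in $V$ at $z^*$. Otherwise we could add a multiple of an element of higher order and reach $\partial\C$ while keeping the flat sink.

Apply Lemma~\ref{lm:osc} to $V$ at $z^*$, with $\delta$ so small that $H^*(z^*+\delta)<0$. For $z$ slightly larger than $z^*$, there is an osculating element of $V$ at $z$ that is close to $H^*$. It lies in $\C$ and is negative at $z^*+\delta$. Its zero at $z$ has order exactly three and is its only zero in $(z^*,z^*+\delta]$. This zero is a cusp.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas~\ref{lm:a} and~\ref{lm:unfold} and Propositions~\ref{prop:three} and~\ref{prop:four}, the set of all reactions switches if and only if (a) or (b) holds. Now apply Lemma~\ref{lm:red}. The last statement is Carath\'eodory's theorem for the vector $(D_0,D_1,D_2,D_3)$.
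\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
The characterization of switching holds for arbitrary signs $\varepsilon_j$, since its proof does not use the product vectors $\beta_j$. Apply it to the signs $\varepsilon_j$ and to the signs $-\varepsilon_j$. Then use Lemma~\ref{lm:red} and Theorem~\ref{thm:TZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
For fixed $s$, condition (a) takes $O(m^3)$ comparisons. Condition (b) is a disjunction of $O(m^4)$ existential sentences, each with at most $s+4$ real variables and a bounded number of polynomials of degree at most four. Their integer coefficients have polynomial length. Such sentences are decidable in polynomial time \cite{Re}.
\end{proof}

\section{Hardness for networks with three reactions}\label{sec:hard}

When the number of species grows, Theorem~\ref{thm:main} involves a search over blocks. The next theorem shows that no criterion can be checked in polynomial time in general, unless $\mathrm P=\mathrm{NP}$.

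\begin{theorem}\label{thm:hard}
For networks with three reactions, a one-dimensional stoichiometric subspace and $cap_{pos}(G)<\infty$, with coefficients written in binary, it is NP-hard to decide whether $G$ admits multistability. It is also NP-hard to decide whether $cap_{pos}(G)\ge4$.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem Subset Sum \cite{Kp}. An instance consists of positive integers $n_1,\dots,n_\ell$ with sum $n$, and a target $n_0$ with $0<n_0<n$. Put $\omega_k=16nn_k$ and $W=16nn_0-1$. Write $\omega(B)=\sum_{k\in B}\omega_k$. The instance is solvable exactly when $\omega(B)=W+1$ for some $B\subseteq\{1,\dots,\ell\}$.

Use species $X_0,\dots,X_\ell$, and write $Y=X_1+\dots+X_\ell$ and $Z=\sum_{k\ge1}\omega_kX_k$. Let $G$ be
\begin{gather*}
X_0+Y+Z\to2X_0+2Y+Z,\\
(W+1)X_0+Y\to WX_0,\qquad(W+3)X_0+Y\to(W+2)X_0.
\end{gather*}
Here $\gamma=(1,\dots,1)$. On a compatibility class, write $x_0=x$ and $x_k=x+d_k$. Then $\dot x$ has the sign of
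\[
\varphi=\sum_{k\ge1}\omega_k\log(x+d_k)-W\log x-\log(1+cx^2)+c',
\]
for constants $c>0$ and $c'$. Since $\sum_k\omega_k=16n^2>W+2$, we have $\varphi\to+\infty$ as $x\to\infty$. In particular the polynomial $\dot x$ is nonzero, so $cap_{pos}(G)<\infty$.

Suppose that $\omega(B)=W+1$. Then Theorem~\ref{thm:main}(a) holds with $(j_1,j_2,j_3,j_4)=(1,2,1,3)$, $A_1=\{0\}$ and $A_2=A_3=\{0\}\cup B$. So $G$ is multistable. Besides the two stable zeros, $\varphi$ has a zero between them and a zero after them. Hence $cap_{pos}(G)\ge4$.

Conversely, suppose that $G$ is multistable or that $cap_{pos}(G)\ge4$. Let primes denote derivatives in $t=\log x$. In either case, for suitable parameters, the function
\[
\psi:=\varphi'=\sum_{k\ge1}\omega_kv_k-W-2\theta,\qquad v_k=\frac{x}{x+d_k},\qquad\theta=\frac{cx^2}{1+cx^2},
\]
takes the signs $(-,+,-)$. So $\psi$ has a positive local maximum at some $t_0$ and is negative at some $t_1>t_0$. From $v_k'=v_k(1-v_k)$ and $\theta'=2\theta(1-\theta)$ we get
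\[
\psi'+\psi''=2\sum_k\omega_kv_k(1-v_k)^2-4\theta(1-\theta)(3-4\theta).
\]
The left side is nonpositive at $t_0$, and $4\theta(1-\theta)(3-4\theta)\le3$. Therefore $\sum_k\omega_kv_k(1-v_k)^2\le2$ at $t_0$.

Let $B=\{k:v_k(t_0)\ge1/2\}$. At $t_0$, the last inequality and the Cauchy--Schwarz inequality give
\[
\sum_{k\notin B}\omega_kv_k\le8,\qquad\sum_{k\in B}\omega_k|1-v_k|\le\sqrt{4\cdot16n^2}=8n.
\]
Since $\psi(t_0)>0$, we obtain $W<\omega(B)+8n+8$. Each $v_k$ is nondecreasing or always greater than $1$, so $v_k(t_1)\ge\min\{v_k(t_0),1\}$. Since $\psi(t_1)<0$, we obtain $\omega(B)-8n<W+2$. As $n\ge2$, it follows that
\[
|\omega(B)-(W+1)|<8n+9\le16n.
\]
Both $\omega(B)$ and $W+1$ are multiples of $16n$, so they are equal.
\end{proof}

\section{Discussion}\label{sec:dis}

Together with \cite{PV}, Theorem~\ref{thm:main} and Corollary~\ref{cor:three} determine which networks with one-dimensional stoichiometric subspaces admit two nondegenerate, three nondegenerate, or two stable positive steady states. The first property is read from arrow diagrams. The other two also involve polynomial inequalities in the coefficients, as Example~\ref{ex:b} shows.

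Several problems remain. We do not have a criterion for four steady states, or for three stable ones. Proposition~\ref{prop:three} uses the fact that, when (a) fails, each ratio of monomials decreases on a single interval, and this structure is lost for longer sign patterns. The reduction in Theorem~\ref{thm:hard} uses large stoichiometric coefficients, so it says nothing about coefficients written in unary. We also do not know whether multistability of these networks is in NP. Finally, it would be interesting to know whether multistability in dimension two can likewise be reduced to local singularities and separation of scales.

\begin{thebibliography}{99}

\bibitem{Av} M.~Avenda\~no, \emph{The number of roots of a lacunary bivariate polynomial on a line}, J. Symbolic Comput. 44 (2009), 1280--1284.

\bibitem{Ba} M.~Banaji, \emph{On the computation of fold and cusp bifurcations in mass action networks via dual equations}, arXiv:2609.07265.

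\bibitem{BBH} M.~Banaji, B.~Boros, and J.~Hofbauer, \emph{Bifurcations in planar, quadratic mass-action networks with few reactions and low molecularity}, arXiv:2406.13451.

\bibitem{BP} M.~Banaji and C.~Pantea, \emph{The inheritance of nondegenerate multistationarity in chemical reaction networks}, SIAM J. Appl. Math. 78 (2018), 1105--1130.

\bibitem{BDF} F.~Bihan, A.~Dickenstein, and J.~Forsg{\aa}rd, \emph{Optimal Descartes' rule of signs for systems supported on circuits}, Math. Ann. 381 (2021), 1283--1307.

\bibitem{Cl} B.~L. Clarke, \emph{Stability of complex reaction networks}, Adv. Chem. Phys. 43 (1980), 1--215.

\bibitem{JKS} C.~R. Johnson, M.~K. Kerr, and D.~P. Stanford, \emph{Semipositivity of matrices}, Linear Multilinear Algebra 37 (1994), 265--271.

\bibitem{JS13} B.~Joshi and A.~Shiu, \emph{Atoms of multistationarity in chemical reaction networks}, J. Math. Chem. 51 (2013), 153--178.

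\bibitem{JS} B.~Joshi and A.~Shiu, \emph{Which small reaction networks are multistationary?}, SIAM J. Appl. Dyn. Syst. 16 (2017), 802--833.

\bibitem{Ka} S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{Kp} R.~M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{LiTZ} Y.~Liang, X.~Tang, and Q.~Zhang, \emph{Multistability of bi-reaction networks}, arXiv:2405.05103.

\bibitem{LTZ} K.~Lin, X.~Tang, and Z.~Zhang, \emph{Multistationarity of reaction networks with one-dimensional stoichiometric subspaces}, arXiv:2108.09695; CSIAM Trans. Appl. Math. 3 (2022), 564--600.

\bibitem{PV} C.~Pantea and G.~Voitiuk, \emph{Classification of multistationarity for mass action networks with one-dimensional stoichiometric subspace}, arXiv:2208.06310.

\bibitem{Re} J.~Renegar, \emph{On the computational complexity and geometry of the first-order theory of the reals. Part I}, J. Symbolic Comput. 13 (1992), 255--299.

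\bibitem{TX} X.~Tang and H.~Xu, \emph{Multistability of small reaction networks}, arXiv:2008.03846.

\bibitem{TZ} X.~Tang and Z.~Zhang, \emph{Multistability of reaction networks with one-dimensional stoichiometric subspaces}, arXiv:2012.15437.

\end{thebibliography}
\end{document}
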